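# A short proof of the lattice criterion for $L^p$-Khinchin sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Fan and Li showed that the averages $\frac1N\sum_{k\le N}f(\lambda_kx)$ converge almost everywhere to $\int f$ for every $f\in L^p(\mathbb T)$ if and only if a weak $(p,p)$ maximal inequality holds on the lattice of prime exponents. Their proof of necessity combines Sawyer's maximal principle with the Avila–Candela Rokhlin lemma. We replace both by one second-moment estimate for a randomly placed arc. The resulting proof is self-contained and includes the equality of the optimal constants.

## 1. The theorem

Fix $1\le p<\infty$ and a sequence $\Lambda=(\lambda_k)_{k\ge1}$ of distinct positive integers, not necessarily increasing. The positive integers act by multiplication on three spaces:

- the circle $\mathbb T=\mathbb R/\mathbb Z$, with Lebesgue measure;
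- the set $\mathbb N$ of positive integers, with counting measure;
- the set $\mathbb Q_+$ of positive rationals, with counting measure.

We write $|B|$ for the measure of a set $B$. For a complex function $f$ on any of these spaces $X$, put
$$
\Lambda_Nf(x)=\frac1N\sum_{k=1}^N f(\lambda_kx),\qquad \Lambda^*f=\sup_{N\ge1}|\Lambda_Nf| .
$$
Let $C(X)$ be the least constant $C$ such that
$$
|\{\Lambda^*f>t\}|\le C\,t^{-p}\,\|f\|_p^p\qquad(t>0), \tag{1}
$$
with $C(X)=\infty$ if there is none. Here $f$ ranges over $L^p(\mathbb T)$ if $X=\mathbb T$, and over the finitely supported functions otherwise. The sequence $\Lambda$ is called *$L^p$-Khinchin* if $\Lambda_Nf\to\int f$ almost everywhere for every $f\in L^p(\mathbb T)$.

**Theorem** (Fan–Fan–Li [5, Theorem 1.1]). *The following are equivalent:*

*(i) $\Lambda$ is $L^p$-Khinchin;*

*(ii) $C(\mathbb N)<\infty$;*

*(iii) $C(\mathbb Q_+)<\infty$.*

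*Moreover, $C(\mathbb T)=C(\mathbb N)=C(\mathbb Q_+)$.*

Prime factorization identifies $\mathbb N\subset\mathbb Q_+$ with the direct sums $\mathbb N_0^{(\mathbb N)}\subset\mathbb Z^{(\mathbb N)}$. It turns multiplication by $\lambda_k$ into translation by the exponent vector of $\lambda_k$. So (ii) and (iii) are exactly the two lattice conditions of [5]. The equality with $C(\mathbb T)$ is obtained in [5] in the course of the proof.

### Previous work

Marstrand [7] disproved Khinchin's conjecture by showing that for $\lambda_k=k$ convergence can fail even for bounded $f$. Quas and Wierdl [8] gave a simpler counterexample using Rokhlin towers. They obtained sharp rates of divergence by combining transference with Sawyer's principle. The transfer of maximal inequalities between systems goes back to Calderón [2] and Conze [4].

The only proof of the theorem that I know is the one in [5]. It proves the hard direction, from (i) to the lattice inequalities, in two stages.

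1. Sawyer's principle [9], applied with the ergodic map $x\mapsto2x$, turns almost everywhere convergence into inequality (1) on $\mathbb T$.
2. The Rokhlin lemma of Avila and Candela [1] for commuting non-invertible maps provides towers, which carry (1) from $\mathbb T$ to the lattice.

The other direction uses Calderón's argument, Banach's principle, Weyl's equidistribution theorem, and a mean convergence theorem of Fan, Fan, Queffélec and Queffélec (see [5, Proposition 2.3]).

### What is new

The contribution of this note is a proof of the hard direction that needs neither stage. Formula (2) below turns a function on $\mathbb Q_+$ into a step function on $\mathbb T$, using a single arc. One choice of the length of the arc produces almost everywhere divergence directly. Letting the length tend to zero gives the sharp constant. The proof uses no towers, no ergodicity, and no theorem deducing a maximal inequality from convergence.

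The ingredients are classical. The pairwise independence in Lemma 1 is the device behind Cassels's doubly metric theorem in Diophantine approximation [3, Chapter VII]. Random translates, and suprema of nonnegative counterexamples, are familiar from Stein [10] and Sawyer [9]. The easy direction (Steps 2 and 3) follows the standard arguments of Calderón [2] and Weyl [11], which we write out in full. Beyond basic integration theory, we use only the density of trigonometric polynomials in $L^p(\mathbb T)$.

## 2. From the rationals to the circle

**Lemma 1.** *Let $A$ be a set of $n\ge1$ positive integers and let $0<\varepsilon\le1$. There is an arc $E\subset\mathbb T$ of length $\varepsilon$ such that*
$$
|\{x\in\mathbb T:\ ax\in E\text{ for some }a\in A\}|\ \ge\ \frac{n\varepsilon}{1+n\varepsilon}.
$$

*Proof.* Let $I=[0,\varepsilon)\subset\mathbb T$ and put $Z(x,y)=\sum_{a\in A}\mathbf 1_I(ax-y)$ on $\mathbb T^2$. For $a\ne b$, substitute $u=ax-y$ for $y$ and then integrate in $x$:
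$$
\iint \mathbf 1_I(ax-y)\,\mathbf 1_I(bx-y)\,dx\,dy=\iint\mathbf 1_I(u)\,\mathbf 1_I\big(u+(b-a)x\big)\,dx\,du=\varepsilon^2 .
$$
Thus $\iint Z=n\varepsilon$ and $\iint Z^2\le n\varepsilon+n^2\varepsilon^2$. By Cauchy–Schwarz,
$$
|\{Z>0\}|\ \ge\ \frac{(\iint Z)^2}{\iint Z^2}\ \ge\ \frac{n\varepsilon}{1+n\varepsilon}.
$$
By Fubini, some section $\{x:Z(x,y)>0\}$ has at least this measure. Take $E=y+I$. ∎

**Lemma 2.** *Let $g:\mathbb Q_+\to\mathbb C$ be finitely supported, let $t>0$, and suppose that $\Lambda^*g>t$ on a set $D$ of $n\ge1$ points. For every $0<\varepsilon\le1$ there is a step function $f\ge0$ on $\mathbb T$ with*
$$
\|f\|_p^p\le\varepsilon\,\|g\|_p^p\qquad\text{and}\qquad|\{\Lambda^*f>t\}|\ge\frac{n\varepsilon}{1+n\varepsilon}.
$$

*Proof.* Let $M$ be a common multiple of the numerators of all $r\in D\cup\operatorname{supp}g$, so that each $M/r$ is a positive integer. Let $E$ be the arc given by Lemma 1 for $A=\{M/d:d\in D\}$, and define
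$$
f(x)=\max_{r\in\operatorname{supp}g}\ |g(r)|\,\mathbf 1_E\!\left(\tfrac Mr\,x\right). \tag{2}
$$
Multiplication by a positive integer preserves Lebesgue measure. Bounding the maximum in $f^p$ by a sum therefore gives $\|f\|_p^p\le\varepsilon\|g\|_p^p$.

Suppose that $\frac Md x\in E$ for some $d\in D$. Then
$$
f(\lambda x)\ge|g(\lambda d)|\qquad\text{for every }\lambda\in\mathbb N .
$$
This is trivial if $g(\lambda d)=0$. Otherwise take $r=\lambda d$ in (2), and note that $\frac Mr(\lambda x)=\frac Mdx\in E$. Averaging over $\lambda=\lambda_1,\dots,\lambda_N$ and taking the supremum in $N$ gives $\Lambda^*f(x)\ge\Lambda^*g(d)>t$. By the choice of $E$, such points $x$ form a set of measure at least $n\varepsilon/(1+n\varepsilon)$. ∎

## 3. Proof of the theorem

### Step 1. If $C(\mathbb Q_+)=\infty$, then $\Lambda$ is not $L^p$-Khinchin.

Let $j\ge1$. Inequality (1) on $\mathbb Q_+$ fails with $C=4^jj^p$ for some function $g$. After rescaling $g$, it fails at $t=j$. So $\Lambda^*g>j$ on a finite set of $n>4^j\|g\|_p^p$ points. This set is nonempty, so $\|g\|_p\ge\max|g|>1$ and $n>4^j$.

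Lemma 2 with $\varepsilon=2^j/n<1$ gives $f_j\ge0$ with
$$
\|f_j\|_p^p\le2^{-j},\qquad|\{\Lambda^*f_j>j\}|\ge1-2^{-j}.
$$
Put $f=\sup_jf_j$. Then $\|f\|_p^p\le\sum_j2^{-j}=1$, and $\Lambda^*f\ge\Lambda^*f_j$ for all $j$. Letting $j\to\infty$ shows that $|\{\Lambda^*f>t\}|=1$ for every $t$. Hence the sequence $(\Lambda_Nf(x))_N$ is unbounded for almost every $x$.

### Step 2. $C(\mathbb T)\le C(\mathbb N)\le C(\mathbb Q_+)$.

For the second inequality, extend functions on $\mathbb N$ by zero.

For the first, assume $C(\mathbb N)<\infty$. Fix $f\in L^p(\mathbb T)$, $t>0$ and $J\ge1$, and put
$$
B=\Big\{\max_{N\le J}|\Lambda_Nf|>t\Big\}.
$$
Let $F_R$ be the set of divisors of $(\lambda_1\cdots\lambda_J)^R$. Then $\lambda_kF_R\subset F_{R+1}$ for $k\le J$. Also $|F_R|=\prod_i(1+Re_i)$, where the $e_i$ are the prime exponents of $\lambda_1\cdots\lambda_J$. Hence $|F_{R+1}|/|F_R|\to1$ as $R\to\infty$.

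For $x\in\mathbb T$, define $g_x$ on $\mathbb N$ by $g_x(a)=f(ax)\mathbf 1_{F_{R+1}}(a)$. If $a\in F_R$ and $N\le J$, then $\Lambda_Ng_x(a)=(\Lambda_Nf)(ax)$. So (1) applied to $g_x$ gives
$$
\sum_{a\in F_R}\mathbf 1_B(ax)\ \le\ C(\mathbb N)\,t^{-p}\sum_{a\in F_{R+1}}|f(ax)|^p .
$$
Integrating in $x$ gives
$$
|F_R|\,|B|\le C(\mathbb N)\,t^{-p}\,|F_{R+1}|\,\|f\|_p^p .
$$
Divide by $|F_R|$, let $R\to\infty$, and then let $J\to\infty$.

### Step 3. If $C(\mathbb T)<\infty$, then $\Lambda$ is $L^p$-Khinchin.

Let $\chi(x)=e^{2\pi ihx}$, where $h$ is a nonzero integer. The $\lambda_k$ are distinct, so $\|\Lambda_N\chi\|_2^2=1/N$. Thus $\sum_m|\Lambda_{m^2}\chi|^2$ is integrable, and $\Lambda_{m^2}\chi\to0$ almost everywhere. For $m^2\le N<(m+1)^2$ we have $|\Lambda_N\chi|\le|\Lambda_{m^2}\chi|+2/m$. It follows that $\Lambda_Nw\to\int w$ almost everywhere for every trigonometric polynomial $w$.

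Now let $f\in L^p(\mathbb T)$ and $t>0$, and put $L=\limsup_N|\Lambda_Nf-\int f|$. For any trigonometric polynomial $w$ with $\|f-w\|_p\le t$, we have $L\le\Lambda^*(f-w)+t$ almost everywhere. Therefore
$$
|\{L>2t\}|\le C(\mathbb T)\,t^{-p}\,\|f-w\|_p^p .
$$
The right side can be made arbitrarily small. Since $t$ is arbitrary, $L=0$ almost everywhere.

Steps 1–3 prove (i) ⇒ (iii) ⇒ (ii) ⇒ (i). In view of Step 2, the equality of the constants needs only one more inequality.

### Step 4. $C(\mathbb Q_+)\le C(\mathbb T)$.

Assume $C(\mathbb T)<\infty$. Let $g$ be finitely supported on $\mathbb Q_+$, and suppose that $\Lambda^*g>t$ on a set of $n\ge1$ points. Applying (1) to the function $f$ of Lemma 2 gives
$$
\frac{n\varepsilon}{1+n\varepsilon}\le C(\mathbb T)\,t^{-p}\,\varepsilon\,\|g\|_p^p .
$$
Divide by $\varepsilon$ and let $\varepsilon\to0$. We obtain $n\le C(\mathbb T)\,t^{-p}\|g\|_p^p$, as required. This proves the theorem. ∎

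## 4. The other criteria of Fan, Fan and Li

This section is not needed for the theorem. It recovers the two companion criteria of [5].

**Finitely many generators** ([5, Theorem 1.3]). Suppose that all $\lambda_k$ lie in a subgroup $H$ of $\mathbb Q_+$. The operators $\Lambda_N$ act separately on the cosets of $H$, and each coset is a copy of $H$. Summing (1) over the cosets gives $C(\mathbb Q_+)\le C(H)$, and extension by zero gives the reverse inequality. So $\Lambda$ is $L^p$-Khinchin if and only if $C(H)<\infty$. If $H\cong\mathbb Z^d$ is generated by $d$ pairwise coprime integers greater than 1, this is the criterion of [5].

**Other actions** (including [5, Theorem 1.2]). Let $(T_a)_{a\in\mathbb N}$ be measure-preserving maps of a standard Borel probability space $(Y,\mu)$, with $T_aT_b=T_{ab}$. Define $\Lambda_N$ and $C(Y)$ as before, reading $ax$ as $T_ax$. Step 2 applies verbatim and gives $C(Y)\le C(\mathbb Q_+)$.

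Equality holds if the action is free, meaning that $T_ax\ne T_bx$ almost everywhere whenever $a\neq b$. Here we use the standard fact that a tower of any positive measure suffices for comparing constants (compare [6]). Such a tower is easy to find (compare the first stage of the proof in [1]).

Regard $Y$ as a Borel subset of $\mathbb R$, and let $g,t,n,A$ be as in Lemma 2 and its proof. For almost every $x$, the points $T_ax$ with $a\in A$ are distinct, so they lie in pairwise disjoint intervals $U_a$ with rational endpoints. There are only countably many such families of intervals. For one of them, therefore, the set
$$
E=\bigcap_{a\in A}T_a^{-1}U_a
$$
has positive measure. If $a,b\in A$ and $T_ax,T_bx\in E$, then $T_{ab}x\in U_a\cap U_b$, so $a=b$. Thus the $n$ sets $T_a^{-1}E$ are disjoint. Using this $E$ in (2) gives
$$
n\,\mu(E)\le\mu\{\Lambda^*f>t\}\le C(Y)\,t^{-p}\,\mu(E)\,\|g\|_p^p ,
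$$
and hence $C(\mathbb Q_+)\le C(Y)$.

In particular, take $T_ay=y+\pi(a)$ for a homomorphism $\pi:(\mathbb N,\cdot)\to(\mathbb T,+)$. This action is free when $\pi$ is injective. So an $L^p$-Khinchin sequence satisfies the weak $(p,p)$ inequality for every such rotation action, with a constant independent of $\pi$. Conversely, the inequality for one injective $\pi$ implies that $\Lambda$ is $L^p$-Khinchin.

## References

1. A. Avila and P. Candela, *Towers for commuting endomorphisms, and combinatorial applications*, Ann. Inst. Fourier 66 (2016); arXiv:1507.07010.
2. A. P. Calderón, *Ergodic theory and translation-invariant operators*, Proc. Nat. Acad. Sci. USA 59 (1968), 349–353.
3. J. W. S. Cassels, *An Introduction to Diophantine Approximation*, Cambridge University Press, 1957.
4. J.-P. Conze, *Convergence des moyennes ergodiques pour des sous-suites*, Mém. Soc. Math. France 35 (1973), 7–15.
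5. A. Fan, S. Fan and T. Li, *$L^p$-Khinchin sequences and transference principles*, arXiv preprint, October 2026.
6. D. Kosz, *Sharp constants in inequalities admitting the Calderón transference principle*, arXiv:2305.03116.
7. J. M. Marstrand, *On Khinchin's conjecture about strong uniform distribution*, Proc. London Math. Soc. (3) 21 (1970), 540–556.
8. A. Quas and M. Wierdl, *Rates of divergence of non-conventional ergodic averages*, Ergodic Theory Dynam. Systems 30 (2010); arXiv:math/0409001.
9. S. Sawyer, *Maximal inequalities of weak type*, Ann. of Math. (2) 84 (1966), 157–174.
10. E. M. Stein, *On limits of sequences of operators*, Ann. of Math. (2) 74 (1961), 140–170.
11. H. Weyl, *Über die Gleichverteilung von Zahlen mod. Eins*, Math. Ann. 77 (1916), 313–352.
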